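\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{def0}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fL}{\mathfrak L}
\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}
\newcommand{\prodF}{{\textstyle\prod_{\mathcal F}}}

\title{Deformed Double Current Algebras via a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Kalinov's theorem that, for $t+rk\ne0$, Guay's deformed double current algebra of $\mathfrak{sl}_r$ is isomorphic to the algebra $\mathcal D_{t,k}(r)$ obtained by taking the spherical subalgebras of extended Cherednik algebras to complex rank. The proof compares the dimensions of two filtrations. It uses neither Guay's PBW theorem nor his Kac--Moody type presentation, and it works for $r=3$ as well as for $r\ge4$.
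\end{abstract}

\tableofcontents

\section{Introduction}

Deformed double current algebras (DDCA) go back to the work of Guay \cite{Gu1,Gu2}. In type $A$ they form a family $\mathbb D_{\lambda,\beta}(r)$, defined for $r\ge4$ by generators and relations, which deforms the enveloping algebra of the universal central extension of $\mathfrak{sl}_r[u,v]$. Other types are treated by Guay and Yang \cite{GY}. A second approach is to interpolate a family of algebras in its rank. It was taken by Costello \cite{Co} for quantized quiver varieties, and by Etingof, Kalinov and Rains \cite{EKR} for spherical Cherednik algebras. Kalinov \cite{Ka} applied it to the extended Cherednik algebras of \cite{EKLS} and obtained an algebra $\mathcal D_{t,k}(r)$. His main theorem says that a natural map $\psi:\mathbb D_{\lambda,\beta}(r)\to\mathcal D_{t,k}(r)$ is an isomorphism when $r\ge4$ and $t+rk\ne0$. Later Gaiotto, Rap\v c\'ak and Zhou \cite{GRZ} introduced a DDCA with infinitely many generators and relations, proved a PBW theorem for it, and compared it with the earlier versions.

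The proof in \cite{Ka} uses one induction to show that $\mathcal D_{t,k}(r)$ is closed under multiplication, and another to show that $\psi$ is surjective. Injectivity rests on two substantial results of \cite{Gu2}: the isomorphism of $\mathbb D_{\lambda,\beta}(r)$ with an algebra given by a Kac--Moody type presentation, and the faithfulness of a family of Schur--Weyl modules, which comes out of Guay's proof of the PBW theorem.

Here we obtain closure under multiplication, surjectivity and injectivity together, for all $r\ge3$ (Theorem \ref{main}). We filter $\mathbb D_{\lambda,\beta}(r)$ by subspaces $F_N$ and $\mathcal D_{t,k}(r)$ by finite dimensional subspaces $\mathcal D_N$, and prove that
\[
\mathcal D_N\subset\psi(F_N),\qquad \dim F_N\le\dim\mathcal D_N .
\]
The inclusion comes from a single commutator formula, which also shows that $\psi$ exists. The inequality comes from the following observation. Modulo lower terms, Guay's relations force the Cartan currents of degree one to act by \emph{commuting} derivations. Applying these derivations to the relations of $\mathfrak{sl}_r$ gives the Steinberg relations over $\mathbb C[u,v]$ in all degrees at once. Apart from textbook facts, the only result we quote is the PBW theorem for the ordinary rational Cherednik algebra.

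Several ingredients have earlier sources. The map $\psi$, the idea of reaching the identity matrix through a commutator of two Cartan currents, and the approach to linear independence through symmetric tensors are from \cite{Ka}. Bounding the DDCA from above by a Lie algebra and from below by Cherednik algebras is Guay's strategy \cite{Gu2}. Our commutator formula is a version of relation (A3) of \cite{GRZ}, where linear substitutions in the two variables and a filtration by ``degree plus one'' are also used. Low degree presentations of central extensions of double current Lie algebras can be found in \cite{Gu2,GY,GJU}, and shifting root vectors by Cartan currents is a familiar device, see for instance \cite{MRY,En,ZZ}. The last two steps of Proposition \ref{lie} are computations of Kassel and Loday \cite{KL}, which we reproduce. Our contribution is the induction-free derivation of the Steinberg relations from Guay's relations, and the choice of weights that reduces the whole theorem to one count.

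The paper is arranged as follows. Section 2 fixes notation. Section 3 recalls the extended Cherednik algebra and proves the commutator formula. In Section 4 we define $\mathcal D_{t,k}(r)$ and check that its standard spanning set is a basis. In Section 5 we recall Guay's algebra and prove the isomorphism.

\section{Preliminaries and notation}

\subsection{General notation}

Throughout, $r\ge3$, $\g=\mathfrak{sl}_r(\mathbb C)$, and $\h\subset\g$ is the diagonal Cartan subalgebra. For a root $\alpha=\epsilon_a-\epsilon_b$ we write $e_\alpha$ or $e_{ab}$ for the elementary matrix $E_{ab}$. If $\gamma\ne-\alpha$, then $[e_\alpha,e_\gamma]=N_{\alpha\gamma}e_{\alpha+\gamma}$, where the right side is read as zero when $\alpha+\gamma$ is not a root.

In an associative algebra we put $S(a,b)=ab+ba$. To avoid confusion with products in an enveloping algebra, we denote the anticommutator of two \emph{matrices} by $X\circ Y=XY+YX$.

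\subsection{Ultraproducts}

Fix a non-principal ultrafilter $\mathcal F$ on $\mathbb N$. A statement holds \emph{for almost all $n$} if it holds on a set belonging to $\mathcal F$; such a set is infinite. The ultraproduct $\prodF A_n$ of a sequence of algebras consists of sequences $(a_n)$, two of them being identified if they agree for almost all $n$. Operations are performed termwise, and the class of $(a_n)$ is written $\prodF a_n$.

Put $\Bbbk=\overline{\mathbb Q}$. The field $\mathbb K=\prodF\Bbbk$ is algebraically closed, of characteristic zero and of cardinality continuum, and $\prodF n$ is transcendental over $\mathbb Q$. By Steinitz's theorem we can therefore fix, as in \cite{Ka}, an isomorphism $\mathbb K\simeq\overline{\mathbb C(\nu)}$ taking $\prodF n$ to the variable $\nu$. In particular $\mathbb C\subset\mathbb K$.

\section{Extended Cherednik algebras}

\subsection{Definition and basic facts}

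For $g\in\End(\Bbbk^r)$, let $g_i\in\End(\Bbbk^r)^{\otimes n}$ be $g$ placed in the $i$-th factor. For $i\ne j$ let $\sigma_{ij}=\sum_{l,m}(E_{lm})_i(E_{ml})_j$, so that $\sigma_{ij}g_i=g_j\sigma_{ij}$. Let $s_{ij}\in S_n$ be the transposition, and put $\bar s_{ij}=s_{ij}\sigma_{ij}$.

\begin{def0}[\cite{EKLS,Ka}]
For $t,k\in\Bbbk$, the algebra $H_{t,k}(n,r)$ is the quotient of
$\Bbbk[S_n]\ltimes\big(\Bbbk\langle x_1,\dots,x_n,y_1,\dots,y_n\rangle\otimes\End(\Bbbk^r)^{\otimes n}\big)$
by the relations
\[
[x_i,x_j]=[y_i,y_j]=0,\qquad [y_i,x_j]=k\bar s_{ij}\ \ (i\ne j),\qquad [y_i,x_i]=t-k\sum_{j\ne i}\bar s_{ij}.
\]
Its spherical subalgebra is $B_{t,k}(n,r)=\be H_{t,k}(n,r)\be$, where $\be=\frac1{n!}\sum_{s\in S_n}s$.
\end{def0}

Filter $H_{t,k}(n,r)$ by the total degree in the $x_i$ and $y_i$. For the rational Cherednik algebra $H_{t,k}(n,1)$, the PBW theorem \cite[Theorem 1.3]{EG} says that the natural map $\Bbbk[S_n]\ltimes\Bbbk[x,y]^{\otimes n}\to\gr H_{t,k}(n,1)$ is an isomorphism. The elements $\bar s_{ij}$ generate a copy of $S_n$ which permutes the $x_i$ and the $y_i$ and commutes with all matrices. So $H_{t,k}(n,r)\simeq H_{t,k}(n,1)\otimes\End(\Bbbk^r)^{\otimes n}$, and therefore
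\begin{equation}\label{pbw}
\gr H_{t,k}(n,r)\simeq\Bbbk[S_n]\ltimes M^{\otimes n},\qquad M=\End(\Bbbk^r)[x,y].
\end{equation}

\begin{def0}
For $g\in\End(\Bbbk^r)$ and $w\in\Bbbk\langle x,y\rangle$, put
\[
T_n(gw)=\sum_{i=1}^n g_i\,w(x_i,y_i)\,\be\ \in B_{t,k}(n,r).
\]
\end{def0}

The sum standing before $\be$ commutes with $\be$, so these elements multiply as the sums do.

\subsection{A commutator formula}

Fix $\tau\in\mathbb Q$ and put $\xi=x+\tau y$. Since $[y_i,x_j]$ is symmetric in $i$ and $j$, the elements $\xi_i=x_i+\tau y_i$ commute with each other, and $\xi_i,y_i$ satisfy the same relations as $x_i,y_i$. For all matrices $X,Y$ and all $w$ we immediately get
\begin{equation}\label{easy}
\begin{gathered}
{}[T_n(X\xi^p),T_n(Y\xi^q)]=T_n([X,Y]\xi^{p+q}),\qquad [T_n(Xy^p),T_n(Yy^q)]=T_n([X,Y]y^{p+q}),\\
[T_n(X),T_n(Yw)]=T_n([X,Y]w).
\end{gathered}
\end{equation}
The one commutator that takes some work involves the matrix
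\[
C(X,Y)=\frac{2t+rk}4\,X\circ Y+\frac k2\tr(XY)\,\Id .
\]
The hypothesis of the main theorem will enter through its trace,
\begin{equation}\label{trace}
\tr C(X,Y)=(t+rk)\tr(XY).
\end{equation}

\begin{prop}
For traceless matrices $X,Y$ and $p\ge0$ we have
\begin{equation}\label{key}
\begin{split}
[T_n(X\xi^{p+1}),T_n(Yy)]={}&\tfrac12T_n\big([X,Y]\,S(\xi^{p+1},y)\big)-(p+1)\,T_n\big(C(X,Y)\xi^p\big)\\
&+\frac k4\sum_{q=0}^p\sum_{l,m=1}^r S\Big(T_n\big([X,E_{lm}]\xi^q\big),T_n\big([E_{ml},Y]\xi^{p-q}\big)\Big).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\xi=x$. Put $\Delta_{ij}=\Delta_{ji}=\sum_{q=0}^px_i^qx_j^{p-q}$. The Leibniz rule and $\bar s_{ij}\be=\sigma_{ij}\be$ give
\begin{align*}
[x_i^{p+1},y_j]\,\be&=-k\sigma_{ij}\Delta_{ij}\be\qquad(i\ne j),\\
[x_i^{p+1},y_i]\,\be&=-(p+1)t\,x_i^p\be+k\sum_{j\ne i}\sigma_{ij}\Delta_{ij}\be .
\end{align*}
Substitute these into
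\[
[X_ix_i^{p+1},Y_jy_j]=\tfrac12[X_i,Y_j]\,S(x_i^{p+1},y_j)+\tfrac12S(X_i,Y_j)\,[x_i^{p+1},y_j]
\]
and sum over $i,j$. We find that the left side of \eqref{key} equals
\begin{equation}\label{lhs}
\tfrac12T_n\big([X,Y]\,S(x^{p+1},y)\big)-\tfrac{(p+1)t}2\,T_n\big((X\circ Y)x^p\big)+\tfrac k2R,
\end{equation}
where $R=\sum_{i\ne j}\big((X\circ Y)_i-2X_iY_j\big)\sigma_{ij}\Delta_{ij}\be$.

Let $\Sigma$ be the sum over $q,l,m$ in \eqref{key}, and expand it over pairs of positions $i,j$. For $i\ne j$,
\[
\sum_{l,m}[X,E_{lm}]_i[E_{ml},Y]_j=[[X_i,\sigma_{ij}],Y_j]=\big((XY)_i+(YX)_j-X_iY_j-Y_iX_j\big)\sigma_{ij}.
\]
As $\sigma_{ij}\Delta_{ij}$ is symmetric in $i$ and $j$, these pairs contribute $2R$. For $i=j$ we use $\sum_{l,m}E_{lm}ZE_{ml}=\tr(Z)\Id$, which gives
\[
\sum_{l,m}[X,E_{lm}]\circ[E_{ml},Y]=r\,X\circ Y+2\tr(XY)\Id .
\]
Thus $\Sigma=2R+(p+1)T_n\big((r\,X\circ Y+2\tr(XY)\Id)x^p\big)$. Eliminating $R$ from \eqref{lhs} yields \eqref{key}.
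\end{proof}

\section{DDCA in complex rank}

\subsection{Definition}

Given $t,k\in\mathbb C$, choose $t_n,k_n\in\Bbbk$ with $t=\prodF t_n$ and $k=\prodF k_n$, and form the $\mathbb K$-algebra
\[
\mathcal B=\prodF B_{t_n,k_n}(n,r).
\]
For a word $w$ in $x,y$ put $T(E_{ab}w)=\prodF T_n(E_{ab}w)$, and extend $T$ by $\mathbb K$-linearity. Formulas \eqref{easy} and \eqref{key} hold for every $n$ and are bilinear in $X,Y$, so they hold in $\mathcal B$ with $T$ in place of $T_n$.

Let $w_{p,q}$ be the average of all words with $p$ letters $x$ and $q$ letters $y$, and put $T_{p,q}(g)=T(gw_{p,q})$. Then $T_{0,0}(\Id)=\nu$, and
\begin{equation}\label{polar}
T(g\xi^d)=\sum_{q=0}^d\binom dq\tau^q\,T_{d-q,q}(g).
\end{equation}
Choose a basis $g^1=\Id,g^2,\dots,g^{r^2}$ of $\End(\mathbb Q^r)$ in which $g^l$ is traceless for $l\ge2$. Let $\bm=(m_{p,q,l})$ be a finitely supported family of nonnegative integers, and let $|\bm|$ be their sum. Take $m_{p,q,l}$ copies of each $T_{p,q}(g^l)$, and define $T(\bm)$ to be the average of their products in all orders. Define $T_n(\bm)$ in the same way.

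\begin{def0}[{\cite[Section 5.3]{Ka}}]
The space $\mathcal D_{t,k}(r)\subset\mathcal B$ is the $\mathbb C[\nu]$-span of the $T(\bm)$ with $m_{0,0,1}=0$. Equivalently, it is the $\mathbb C$-span of all the $T(\bm)$.
\end{def0}

By multilinearity this space does not depend on the basis $g^l$. We do not assume that it is closed under multiplication.

\begin{rem}
In \cite{Ka} the $T(\bm)$ are viewed as endomorphisms of an induced module in the Deligne category $\Rep(S_\nu)$ over $\overline{\mathbb C(\nu)}$. The endomorphism algebra is realized there as a restricted ultraproduct, which is a subalgebra of $\mathcal B$, and the $T(\bm)$ are defined and multiplied through this realization. So the definition above gives the same object, and we will not need the category.
\end{rem}

\subsection{Basis of the DDCA}

\begin{prop}\label{basis}
The elements $T(\bm)$ are linearly independent over $\mathbb C$.
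\end{prop}

\begin{proof}
We first show that the $T_n(\bm)$ with $m_{0,0,1}=0$ and $|\bm|\le n$ are linearly independent over $\Bbbk$. Take a nontrivial relation among them and keep its terms of top degree in $x,y$. By \eqref{pbw} we get a nontrivial relation in $M^{\otimes n}$ among symmetrized products
\[
\delta(a^1)\cdots\delta(a^s),\qquad \delta(a)=\sum_{i=1}^n 1^{\otimes(i-1)}\otimes a\otimes1^{\otimes(n-i)} .
\]
Here $s\le n$, and $\{a^1,\dots,a^s\}$ runs over distinct multisets of basis elements $g^lx^py^q\ne1$ of $M$.

Let $\ell$ be the largest $s$ that occurs. Apply the projection $M\to M/\Bbbk1$ in each of the first $\ell$ tensor factors, and a linear functional taking $1$ to $1$ in each of the others. The products with $s<\ell$ vanish. Those with $s=\ell$ go to the tensors $\sum_{\pi\in S_\ell}a^{\pi(1)}\otimes\dots\otimes a^{\pi(\ell)}$ in $(M/\Bbbk1)^{\otimes\ell}$, which are linearly independent. This is a contradiction.

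A $\mathbb K$-linear relation among finitely many $T(\bm)$ with $m_{0,0,1}=0$ gives a relation among the $T_n(\bm)$ for almost all $n$. Its coefficients vanish once $n$ is large, so the original relation is trivial. Finally, raising $m_{0,0,1}$ by one multiplies $T(\bm)$ by $\nu$, and $\nu$ is transcendental over $\mathbb C$.
\end{proof}

\begin{def0}
Give $T_{p,q}(g^l)$ weight $p+q+1$ if $l\ge2$, and weight $p+q+3$ if $l=1$. The weight of $T(\bm)$ is the sum of the weights of its factors. Let $\mathcal D_N$ be the $\mathbb C$-span of the $T(\bm)$ of weight at most $N$.
\end{def0}

The number of elements $T_{p,q}(g^l)$ of weight $d+1$ is
\begin{equation}\label{nd}
n_d=(r^2-1)(d+1)+\max(d-1,0).
\end{equation}

\begin{cor}\label{count}
The dimension of $\mathcal D_N$ is the number of monomials of weight at most $N$ in commuting variables, of which $n_d$ have weight $d+1$ for each $d\ge0$.
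\end{cor}

\section{Comparison with Guay's algebra}

\subsection{Guay's algebra and its filtration}

\begin{def0}[\cite{Gu2,GY}]
For $\lambda,\beta\in\mathbb C$, the algebra $\mathbb D_{\lambda,\beta}(r)$ has generators $z,K(z),Q(z),P(z)$, depending linearly on $z\in\g$, and the following relations.
\begin{enumerate}
\item[(a)] The assignments $z\mapsto z$, $zu\mapsto K(z)$ and $z\mapsto z$, $zv\mapsto Q(z)$ extend to homomorphisms from $U(\g[u])$ and $U(\g[v])$ respectively.
\item[(b)] $[z,P(z')]=P([z,z'])$ for all $z,z'\in\g$.
\item[(c)] If $X=e_\alpha$ and $Y=e_\gamma$ with $\alpha+\gamma\ne0$, then
\[
[K(X),Q(Y)]=P([X,Y])+\Big(\beta-\frac\lambda2\Big)X\circ Y+\frac\lambda4\sum_{l,m=1}^rS\big([X,E_{lm}],[E_{ml},Y]\big).
\]
\end{enumerate}
\end{def0}

\begin{rem}
For $X=E_{ab}$ and $Y=E_{cd}$ as in (c), we have $X\circ Y=\delta_{bc}E_{ad}+\delta_{ad}E_{cb}\in\g$. The terms with $l=m$ are usually written separately, as in \cite{GY}; they add up to $\frac\lambda4(\delta_{ad}+\delta_{bc}-\delta_{ac}-\delta_{bd})S(X,Y)$. The display in \cite[Section 6.1]{Ka} has $E_{bc}$ for $E_{cb}$ and omits $-\delta_{ac}-\delta_{bd}$. These are misprints: the remark following that display and the computation in \cite[Section 6.2]{Ka} both use (c).
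\end{rem}

Define subspaces of $\mathbb D_{\lambda,\beta}(r)$ by
\[
L_0=\operatorname{span}\{z:z\in\g\},\qquad L_1=K(\g)+Q(\g),\qquad L_{d+1}=[L_1,L_d]\quad(d\ge1).
\]
By (a) and the Jacobi identity, $[L_d,L_{d'}]\subset L_{d+d'}$.

\begin{def0}
Let $F_N$ be the sum of the products $L_{d_1}\cdots L_{d_s}$ with $s\ge0$ and $\sum_j(d_j+1)\le N$.
\end{def0}

Then $F_NF_{N'}\subset F_{N+N'}$, and the Leibniz rule gives $[F_N,F_{N'}]\subset F_{N+N'-1}$. The last two terms in (c) lie in $F_2$. Hence the set of $z\in\g$ with $P(z)\in L_2+F_2$ contains $E_{13}=[E_{12},E_{23}]$. It is an ideal by (b), so
\begin{equation}\label{P}
P(\g)\subset L_2+F_2 .
\end{equation}
In particular, the union of the $F_N$ is all of $\mathbb D_{\lambda,\beta}(r)$.

\subsection{The homomorphism $\psi$}

From now on $\lambda=k$ and $\beta=-\frac t2-\frac{k(r-2)}4$.

\begin{prop}\label{psi}
There is a homomorphism of $\mathbb C$-algebras $\psi:\mathbb D_{\lambda,\beta}(r)\to\mathcal B$ with
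\[
\psi(z)=T_{0,0}(z),\quad\psi(K(z))=T_{1,0}(z),\quad\psi(Q(z))=T_{0,1}(z),\quad\psi(P(z))=T_{1,1}(z).
\]
\end{prop}

\begin{proof}
Relations (a) and (b) follow from \eqref{easy}. For $X,Y$ as in (c) we have $\tr(XY)=0$, so $-C(X,Y)=(\beta-\frac\lambda2)X\circ Y$. Thus (c) is \eqref{key} with $p=0$ and $\tau=0$.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{lower}
If $t+rk\ne0$, then $\mathcal D_N\subset\psi(F_N)$ for all $N$.
\end{prop}

\begin{proof}
Since $F_NF_{N'}\subset F_{N+N'}$, it suffices to treat a single factor $T_{p,q}(g^l)$. Applying \eqref{polar} with $d+1$ different values of $\tau$, we see that it is enough to prove, for all $\tau\in\mathbb Q$, $d\ge0$ and $z\in\g$,
\[
T(z\xi^d)\in\psi(L_d)\subset\psi(F_{d+1}),\qquad T(\Id\,\xi^d)\in\psi(F_{d+3}).
\]
The first statement follows from $T(z)=\psi(z)$, $T(z\xi)=\psi(K(z)+\tau Q(z))$, formula \eqref{easy} and $[\g,\g]=\g$.

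For the second, take $p=d$ and $X=Y=E_{11}-E_{22}$ in \eqref{key}. By the first statement, the left side lies in $\psi(L_{d+2})\subset\psi(F_{d+3})$, and the last sum lies in $\psi(F_{d+2})$. The first term on the right is zero. Hence $T(C(X,X)\xi^d)\in\psi(F_{d+3})$. By \eqref{trace}, $C(X,X)$ differs from $\frac{2(t+rk)}r\Id$ by an element of $\g$, so one more application of the first statement finishes the proof.
\end{proof}

\subsection{The upper bound}

We begin with a statement about Lie algebras.

\begin{prop}\label{lie}
Let $\fL=\bigoplus_{d\ge0}\fL_d$ be a graded Lie algebra with a homomorphism $\g\to\fL_0$ and $\g$-equivariant maps $K,Q:\g\to\fL_1$, whose three images generate $\fL$. Suppose that
\[
[K(\h),K(\h)]=[Q(\h),Q(\h)]=0,
\]
and that for some $\g$-equivariant map $P:\g\to\fL_2$ we have
\[
[K(e_\alpha),Q(e_\gamma)]=P([e_\alpha,e_\gamma])\qquad\text{whenever }\alpha+\gamma\ne0 .
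\]
Then $\dim\fL_d\le n_d$, with $n_d$ as in \eqref{nd}.
\end{prop}

\begin{proof}
We use the same letters for elements of $\g$ and their images in $\fL_0$. Equivariance gives, for $h\in\h$,
\begin{equation}\label{shift0}
[K(h),e_\alpha]=\alpha(h)K(e_\alpha),\qquad[Q(h),e_\alpha]=\alpha(h)Q(e_\alpha).
\end{equation}
So $\fL$ is generated by $\g$, $K(\h)$ and $Q(\h)$.

\medskip\noindent\emph{Step 1. The derivations $\ad K(h)$ and $\ad Q(h')$, for $h,h'\in\h$, all commute.}

The map $\phi(X,Y)=[K(X),Q(Y)]-P([X,Y])$ is equivariant and vanishes on pairs of non-opposite root vectors. For $\gamma\ne\pm\alpha$, apply $\ad e_{-\gamma}$ to $\phi(e_\gamma,e_\alpha)=0$:
\[
\phi([e_{-\gamma},e_\gamma],e_\alpha)=-\phi(e_\gamma,[e_{-\gamma},e_\alpha])=0 .
\]
As $r\ge3$, the elements $[e_{-\gamma},e_\gamma]$ with $\gamma\ne\pm\alpha$ span $\h$. So $\phi(\h,e_\alpha)=0$, and likewise $\phi(e_\alpha,\h)=0$. Thus the image of $\phi:\g\otimes\g\to\fL$ has no nonzero weights, and is a trivial $\g$-module. An invariant form on $\g$ is a multiple of the trace form, so $\phi(X,Y)=\tr(XY)\kappa$ for some $\kappa\in\fL$ commuting with $\g$. In particular
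\[
[K(h),Q(h')]=\tr(hh')\kappa .
\]
Given $h\in\h$, use $\dim\h\ge2$ to choose $h_1,h_2\in\h$ with $\tr(hh_2)=0$ and $\tr(h_1h_2)=1$. Then $K(h)$ commutes with $\kappa=[K(h_1),Q(h_2)]$, because it commutes with both entries. In the same way $Q(h)$ commutes with $\kappa=[K(h_2),Q(h_1)]$. So $\kappa$ is central, which proves the claim.

\medskip\noindent\emph{Step 2. The Steinberg relations.}

Let $A=\mathbb C[u,v]=\bigoplus_dA_d$. For $f\in A$ and $h\in\h$, Step 1 allows us to form the operator $f_h=f(\ad K(h),\ad Q(h))$. Put
\[
e_\alpha(f)=f_h\,e_\alpha,\qquad\text{where }\alpha(h)=1 .
\]
If $\alpha(h')=0$, then $\ad K(h')$ and $\ad Q(h')$ kill $e_\alpha$ by \eqref{shift0}, and so they kill every $e_\alpha(f)$ by Step 1. Consequently $e_\alpha(f)$ does not depend on the choice of $h$. It has weight $\alpha$, and it lies in $\fL_d$ if $f\in A_d$. We claim that
\begin{equation}\label{st}
[e_\alpha(f),e_\gamma(g)]=N_{\alpha\gamma}\,e_{\alpha+\gamma}(fg)\qquad\text{for }f,g\in A,\ \gamma\ne-\alpha .
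\end{equation}
If $\gamma\ne\pm\alpha$, choose $h,h'\in\h$ with $\alpha(h)=\gamma(h')=1$ and $\alpha(h')=\gamma(h)=0$. Apply $f_hg_{h'}$ to $[e_\alpha,e_\gamma]=N_{\alpha\gamma}e_{\alpha+\gamma}$. On the left, the derivations attached to $h$ act only on the first entry, and those attached to $h'$ only on the second. On the right, $(\alpha+\gamma)(h)=(\alpha+\gamma)(h')=1$. This gives \eqref{st}. In particular, for distinct indices $a,b,m$,
\begin{equation}\label{split}
e_{ab}(fg)=[e_{am}(f),e_{mb}(g)].
\end{equation}
Every element of $e_{ab}(A)$ commutes with both entries of this bracket, which settles the remaining case $\gamma=\alpha$.

\medskip\noindent\emph{Step 3. The nontrivial constituents of $\fL_d$.}

Let $D=\ad[e_\alpha(f),e_{-\alpha}(g)]$. The Jacobi identity and \eqref{st} show that $D$ preserves $e_\gamma(A)$ for $\gamma\ne\pm\alpha$. By \eqref{split} it then preserves $e_{\pm\alpha}(A)$ too. Hence the subspace
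\[
V=\sum_\alpha e_\alpha(A)+\sum_\alpha[e_\alpha(A),e_{-\alpha}(A)]
\]
is stable under all $\ad e_\gamma(w)$, $w\in A$. The elements $e_\gamma(1)=e_\gamma$, $e_\gamma(u)=K(e_\gamma)$ and $e_\gamma(v)=Q(e_\gamma)$ lie in $V$ and generate $\fL$, so $V=\fL$.

It follows that $\fL_d$ is a finite dimensional $\g$-module whose nonzero weights are roots, each of multiplicity at most $\dim A_d=d+1$. The only dominant root is the highest one. So $\fL_d$ is the direct sum of at most $d+1$ adjoint modules and a trivial module isomorphic to $Z_d=\fL_d/[\g,\fL_d]$.

\medskip\noindent\emph{Step 4. The trivial constituents of $\fL_d$.}

The space $Z=\fL/[\g,\fL]=\bigoplus_dZ_d$ is spanned by the classes $\langle f,g\rangle_{ab}$ of the brackets $[e_{ab}(f),e_{ba}(g)]$, and such a class is zero if $f=1$ or $g=1$. Bracketing \eqref{split} with $e_{ba}(w)$ gives
\[
\langle fg,w\rangle_{ab}=\langle f,gw\rangle_{am}+\langle g,fw\rangle_{mb}.
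\]
Taking $f=1$ or $g=1$, we see that either subscript can be replaced by a third index. So $\langle\ ,\ \rangle_{ab}$ does not depend on $(a,b)$, and we drop the subscripts. The identity above is now a Leibniz rule in the first argument, whence
\[
\langle f,w\rangle=\langle u,w\,\partial_uf\rangle+\langle v,w\,\partial_vf\rangle .
\]
Thus $Z_0=0$, and for $d\ge1$ the map $A_{d-1}\oplus A_{d-1}\to Z_d$, $(w_1,w_2)\mapsto\langle u,w_1\rangle+\langle v,w_2\rangle$, is surjective. Since $\langle f,1\rangle=0$, its kernel contains the $(d+1)$-dimensional space of gradients $(\partial_uf,\partial_vf)$, $f\in A_d$. Therefore $\dim Z_d\le2d-(d+1)=d-1$. Together with Step 3 this gives $\dim\fL_d\le n_d$.
\end{proof}

\begin{cor}\label{upper}
We have $\dim F_N\le\dim\mathcal D_N$ for all $N$.
\end{cor}

\begin{proof}
Since $[F_N,F_{N'}]\subset F_{N+N'-1}$, the algebra $\gr\mathbb D_{\lambda,\beta}(r)=\bigoplus_NF_N/F_{N-1}$ is commutative, and the commutator induces on it a Lie bracket of degree $-1$. Let $\fL_d$ be the image of $L_d$ in $F_{d+1}/F_d$. Then $\fL=\bigoplus_d\fL_d$ is a graded Lie algebra generated by $\fL_0$ and $\fL_1$. By \eqref{P}, $P$ induces a map $\g\to\fL_2$. Relations (a), (b) and (c) give the hypotheses of Proposition \ref{lie}, because the last two terms of (c) vanish in $F_3/F_2$. So $\dim\fL_d\le n_d$.

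By the definition of $F_N$, the spaces $\fL_d$, placed in degree $d+1$, generate the commutative algebra $\gr\mathbb D_{\lambda,\beta}(r)$. Hence $\dim F_N$ is at most the number of monomials in Corollary \ref{count}.
\end{proof}

\subsection{The isomorphism}

\begin{thm}\label{main}
Let $r\ge3$, and let $t,k\in\mathbb C$ satisfy $t+rk\ne0$. Put $\lambda=k$ and $\beta=-\frac t2-\frac{k(r-2)}4$. Then $\mathcal D_{t,k}(r)$ is a subalgebra of $\mathcal B$, and the map $\psi$ of Proposition \ref{psi} is an isomorphism of algebras
\[
\psi:\mathbb D_{\lambda,\beta}(r)\xrightarrow{\ \sim\ }\mathcal D_{t,k}(r).
\]
\end{thm}

\begin{proof}
By Proposition \ref{lower} and Corollary \ref{upper},
\[
\dim\mathcal D_N\le\dim\psi(F_N)\le\dim F_N\le\dim\mathcal D_N<\infty .
\]
So $\psi$ is injective on $F_N$, and the inclusion $\mathcal D_N\subset\psi(F_N)$ is an equality. Taking the union over $N$, we conclude that the homomorphism $\psi$ is injective and has image $\mathcal D_{t,k}(r)$.
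\end{proof}

\begin{rem}
Since $\dim F_N=\dim\mathcal D_N$ for all $N$, there can be no loss in the proof of Corollary \ref{upper}. Thus $\dim\fL_d=n_d$, and $\gr\mathbb D_{\lambda,\beta}(r)$ is the symmetric algebra of $\fL$. So for $\beta\ne\frac{r\lambda}4+\frac\lambda2$, which is the condition $t+rk\ne0$, the PBW property of Guay's algebra is a consequence of the argument. The case $r=3$ of the theorem refers to the algebra defined by the same relations (a)--(c), which \cite{Gu2,Ka} consider only for $r\ge4$.
\end{rem}

\end{document}
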